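\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem-rate}{Theorem~\ref{thm:rate}}

\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vr}[2]{\mathrm{VR}(#1;#2)}
\newcommand{\redhom}{\widetilde{H}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\SC}{\mathrm{SC}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{On the connectivity of Vietoris--Rips complexes of hypercube graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

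\begin{abstract}
We find the growth exponents of the lowest dimension in which Vietoris--Rips complexes of hypercube graphs have homology.
Let $Q_n$ be the set of binary strings of length $n$ with the Hamming distance.
We show that the Vietoris--Rips complex of $Q_n$ at scale $r$ has connectivity at least of order $r^{2/3}$, independently of $n$, and that the exponent $2/3$ is sharp: for infinitely many $r$ and all $n\ge 2r$, there is homology in dimension at most $r^{2/3+o(1)}$.
The same construction gives maximal sets of diameter $r$ with only $r^{2/3+o(1)}$ elements, where $2r$ had been suspected to be the minimum.
At scale $\rho n$ with $\frac12<\rho<1$, we show that homology first appears in dimension $2^{(1-H(\rho)+o(1))n}$, where $H$ is the binary entropy.
\end{abstract}

\maketitle

\section{Introduction}

Vietoris--Rips complexes are the standard way to attach a shape to a finite metric space, yet there are few spaces for which their topology is understood at all scales.
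Hypercubes are a basic test case.
Let $Q_n$ be the set of binary strings of length $n$ with the Hamming distance, and let $\vr{Q_n}{r}$ be the simplicial complex of all subsets of diameter at most $r$.
Motivated by questions from genetics, Adamaszek and Adams~\cite{AA} proved that $\vr{Q_n}{2}$ is homotopy equivalent to a wedge of $3$-spheres, and asked in which dimensions $\vr{Q_n}{r}$ has homology when $r$ is larger.

At scale $3$ the answer is $4$ and $7$, by work of Shukla~\cite{Shukla} and Feng~\cite{Feng}; see also~\cite{GMW}.
At a general scale $r<n$, Adams and Virk~\cite{AV} found homology in dimension $2^r-1$.
Briggs, Feng, and Wells~\cite{BFW} found homology in dimension $2r-1$ for large $n$, whenever there is a Hadamard matrix of order $2r$.
This paper concerns the lowest dimension,
\[\kappa(n,r)=\min\{i~|~\redhom_i(\vr{Q_n}{r};\Z)\neq 0\}.\]
For $n$ large and $r=0,1,2,3$, its values are $0,1,3,4$.
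Shukla~\cite{Shukla} made a conjecture which implies that $\vr{Q_n}{r}$ is always $r$-connected.
Bendersky and Grbi\'c~\cite{BG}, and then Bendersky, Elia, and Grbi\'c~\cite{BEG}, showed that the connectivity is at least roughly $2^{n-1}/\sum_{i>r}\binom ni$.
This disproved the conjecture, by showing that the complexes can be much more than $r$-connected.
Their bound gives no information when $n\ge 2r+1$.
In that range, Frick, Hosseini, and Vasileuski~\cite{FHV} showed that $\vr{Q_n}{r}$ contains a $(2-o(1))r$-connected antipodally symmetric subcomplex, which is again consistent with linear growth.

We show that the true exponent is $2/3$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] There is a constant $c>0$ such that $\vr{Q_n}{r}$ is $k$-connected for all $n$, whenever $k+2\le cr^{2/3}$.
\item[(b)] For every $\varepsilon>0$ there are infinitely many $r$ such that $\kappa(n,r)\le r^{2/3+\varepsilon}$ for all $n\ge 2r$.
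\end{enumerate}
\end{theorem}

In particular, $\vr{Q_n}{r}$ need not be $r$-connected.
Part~(a) passes to all median graphs, that is, to the $1$-skeleta of CAT(0) cube complexes, with no dependence on their dimension (Corollary~\ref{cor:median}).

Part~(b) also settles a problem in extremal combinatorics.
A subset of $\{0,1\}^\infty$ is \emph{$r$-maximal} if it has diameter $r$ and adding any point increases the diameter.
Bukh and Saatashvili~\cite{BS} showed that such a set has at least $cr^{2/3}$ elements.
They expected this exponent not to be sharp, and suspected that the Hadamard examples of size $2r$ from~\cite{BFW} are the smallest.

\begin{corollary}\label{cor:maximal}
For every $\varepsilon>0$ there are infinitely many $r$ for which $\{0,1\}^\infty$ contains an $r$-maximal set with at most $r^{2/3+\varepsilon}$ elements.
\end{corollary}

Our second theorem treats scales proportional to $n$.
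It shows that the bound of~\cite{BG,BEG} has the correct exponential rate.
Let $H(\rho)=-\rho\log_2\rho-(1-\rho)\log_2(1-\rho)$.

\begin{theorem}\label{thm:rate}
Let $0<\rho<1$, and let $r=r(n)$ satisfy $r/n\to\rho$. Then
\[\lim_{n\to\infty}\frac{\log_2\kappa(n,r)}{n}=\begin{cases}0&\text{if }\rho\le\frac12,\\ 1-H(\rho)&\text{if }\rho>\frac12.\end{cases}\]
\end{theorem}

The proof of Theorem~\ref{thm:main}(a) rounds barycenters to points of the cube, as in~\cite{BS}, and uses star clusters to do so coherently.
Both upper bounds come from small facets that are invariant under a group of translations.
Facets were used to detect homology in~\cite{AV,BFW}; here the group action replaces the explicit cycle that those papers construct.

Section~\ref{sec:notation} collects notation and tools, Section~\ref{sec:results} contains the proofs, and Section~\ref{sec:conclusion} lists what remains open.

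\section{Notation and preliminary results}\label{sec:notation}

\subsection*{Hypercubes}

We identify $Q_n$ with $\F_2^n$ or with $\{\pm1\}^n$.
In the first model $|x|$ is the Hamming weight, and in the second $d(x,y)=(n-\langle x,y\rangle)/2$.
Forgetting coordinates does not increase distances, so $\vr{Q_{n'}}{r}$ is a retract of $\vr{Q_n}{r}$ for $n'\le n$.
Hence
\begin{equation}\label{eq:monotone}
\kappa(n,r)\le\kappa(n',r)\qquad\text{for }r<n'\le n.
\end{equation}

\subsection*{Clique complexes and star clusters}

A \emph{facet} is a maximal simplex, and $\st(v)$ is the closed star of a vertex $v$.
We use three known facts.
\begin{itemize}
\item A nonempty finite clique complex in which any $2k+2$ or fewer vertices lie in a common star is $k$-connected~\cite{Chudnovsky,Meshulam}.
\item In a clique complex, the \emph{star cluster} $\SC(\sigma)=\bigcup_{v\in\sigma}\st(v)$ of a simplex is contractible~\cite[Lemma~3.2]{Barmak}.
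\item Suppose that each simplex of a complex of dimension at most $k+1$ is assigned a subcomplex of $X$, in an order-preserving way. If these subcomplexes are $k$-connected, then some map to $X$ carries each simplex into its subcomplex. If they are contractible, then any two such maps are homotopic. This is the carrier lemma~\cite[Lemma~10.1]{Bjorner}.
\end{itemize}

\subsection*{Homology from a symmetric facet}

The next lemma is a variant of the Euler class argument familiar from Borsuk--Ulam theorems; compare~\cite{Volovikov}.

\begin{lemma}\label{lem:facet}
Let $G=(\Z/2)^e$ act simplicially on a finite complex $X$.
Let $O_1,\ldots,O_N,O_1',\ldots,O_N'$ be distinct orbits of vertices.
Suppose that choosing one of $O_a,O_a'$ for each $a$ always gives a simplex, and that $\sigma=O_1\cup\cdots\cup O_N$ is a facet.
Then $\redhom_i(X;\Z)\neq0$ for some $i\le\dim\sigma$.
\end{lemma}

\begin{proof}
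We use coefficients in $\F_2$.
Since $\sigma$ is a facet, there is an equivariant collapse $X\to\sigma/\partial\sigma$.
The target is the one-point compactification of a representation $V^G\oplus V'$ of dimension $\dim\sigma$, where $V'$ has no trivial summand.
Pull its Thom class back to a class $u\in H_G^{\dim\sigma}(X)$.
The restriction of $u$ to $H_G^*(X^G)=H^*(BG)\otimes H^*(X^G)$ is $e(V')\otimes\alpha$.
Here the Euler class $e(V')$ is a product of nonzero linear forms in a polynomial ring, so it is nonzero, and $\alpha$ is dual to the facet $\sigma^G$ of $X^G$.
The barycenters of the $2N$ orbits span the boundary of a cross-polytope in $X^G$, and $\alpha$ takes the value $1$ on this reduced cycle.

If $X$ had no reduced cohomology up to dimension $\dim\sigma$, then by the Serre spectral sequence $u$ would come from $H^*(BG)$.
Its restriction would lie in $H^*(BG)\otimes1$, a contradiction.
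The universal coefficient theorem finishes the proof.
\end{proof}

\subsection*{Discrepancy}

By Spencer's theorem~\cite{Spencer,LSV}, there is a constant $C_0$ such that for all $v_1,\ldots,v_n\in[-1,1]^N$ and $p\in[0,1]^n$, some $y\in\{0,1\}^n$ has $\|\sum_c(y_c-p_c)v_c\|_\infty\le C_0\sqrt N$.
The distance from $y$ to a fixed string is an affine function of $y$ with coefficients $\pm1$.
Take $p$ to be the barycenter of a nonempty set $\sigma\subseteq Q_n$.
For any $N$ strings $w$ we then obtain $y\in Q_n$ with
\begin{equation}\label{eq:round}
d(y,w)\le\avg_{x\in\sigma}d(x,w)+C_0\sqrt N\qquad\text{for each of these }w.
\end{equation}

\subsection*{The Kakeya maximal inequality}

For $\phi\colon\F_K^{h+1}\to[0,\infty)$ and a direction $x$, let $\phi^*(x)$ be the largest sum of $\phi$ along a line of direction $x$.
Ellenberg, Oberlin, and Tao~\cite[Theorem~1.3]{EOT} proved that, with counting measures,
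\begin{equation}\label{eq:kakeya}
\|\phi^*\|_{h+1}\le C_hK^{h/(h+1)}\|\phi\|_{h+1}.
\end{equation}

\subsection*{Probability}

Talagrand's inequality~\cite{Ledoux} says that a convex $A$-Lipschitz function of independent uniform signs differs from its mean by more than $s$ with probability at most $Ce^{-cs^2/A^2}$.
Khintchine's inequalities say that a sum $S=\sum_v\pm f(v)$ with such signs has $\E|S|\ge\|f\|_2/\sqrt2$ and $(\E|S|^p)^{1/p}\le C_p\|f\|_2$.
Finally, let balls be thrown independently into bins.
If $\phi_1,\ldots,\phi_N\ge0$ are nonincreasing functions of the contents of disjoint groups of bins, then $\E\prod\phi_i\le\prod\E\phi_i$, by negative association~\cite{DR}.

\section{Results}\label{sec:results}

\subsection*{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $k\ge0$, put $B=C_0\sqrt{3k+4}$, and write $X_s=\vr{Q_n}{s}$.
We show that if $s\ge(k+2)(2B+1)$ and $X_s$ is $k$-connected, then so is $X_{s-1}$.
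Since $X_s$ is a simplex for $s\ge n$, the theorem follows by downward induction.

For a simplex $\sigma$ of $X_s$ with at most $k+2$ vertices, let $Y(\sigma)$ be the subcomplex of $X_{s-1}$ induced by the points within distance $s-1-B$ of every vertex of $\sigma$.
Take at most $2k+2$ vertices of $Y(\sigma)$, possibly none, and apply~\eqref{eq:round} to them together with the vertices of $\sigma$.
The resulting point $y$ is within distance $s-1$ of the chosen vertices.
Its distance to each vertex of $\sigma$ is at most $s-\frac{s}{k+2}+B\le s-1-B$, so $y\in Y(\sigma)$.
Hence $Y(\sigma)$ is $k$-connected.

Assign $Y(\sigma_0)$ to the simplex $\sigma_0\subset\cdots\subset\sigma_t$ of the barycentric subdivision of the $(k+1)$-skeleton of $X_s$.
The carrier lemma gives a map $g$ from this skeleton to $X_{s-1}$.
If $\sigma_t\in X_{s-1}$, then both $\sigma_t$ and $Y(\sigma_0)$ lie in the star cluster $\SC(\sigma_t)$ of $X_{s-1}$.
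So on the $k$-skeleton of $X_{s-1}$, the map $g$ is homotopic to the inclusion.
A sphere of dimension at most $k$ in that skeleton bounds a disk in the $(k+1)$-skeleton of $X_s$.
Applying $g$ shows that it is null-homotopic in $X_{s-1}$.
\end{proof}

\begin{corollary}\label{cor:median}
If $X$ is the vertex set of a median graph and $k+2\le cr^{2/3}$, then $\vr{X}{r}$ is $k$-connected.
\end{corollary}

\begin{proof}
Every finite subset of $X$ lies in a finite convex median subgraph, which is a retract of a hypercube graph~\cite{Bandelt}.
So every sphere in $\vr{X}{r}$ lies in a subcomplex that is a retract of some $\vr{Q_n}{r}$.
\end{proof}

\subsection*{Construction of small facets}

Theorem~\ref{thm:main}(b) and Corollary~\ref{cor:maximal} will follow from the next result.

\begin{theorem}\label{thm:facet}
Fix $h\ge1$.
For infinitely many $r$ there is an $n$ with $r<n\le2r$ such that $\vr{Q_n}{r}$ has a facet with at most $r^{\frac23(1+1/h)}$ vertices that satisfies the hypotheses of Lemma~\ref{lem:facet}.
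\end{theorem}

Here is the idea.
Each vertex has a long part $z_j$, which depends on a label $j$, and a short part.
The long parts are combinations of characters with large multiplicities, and they make $r$ large.
Alone they would not form a facet, since one could move toward their barycenter.
We omit some characters, so that a certain weighted average of the distances to the $z_j$ cannot be decreased.
The short parts then have to be rigid on average, and we build them from pencils of lines over a finite field.
The pencils are modelled on the mutually unbiased bases of~\cite{WB}.

\smallskip\noindent\emph{Parameters.}
Let $2m=2^{D-1}$, and write $2m=1+(2h+1)b-l$ with integers $b$ and $l$ satisfying $4h+10\le l\le6h+10$.
Fix $D\ge5$ so large that $b\ge2l+6$.
Let $M$ be a power of $2$ tending to infinity, and put
\[K=M^b,\qquad q=K^h,\qquad L=2mM^l,\qquad\tau=M^{2h+2}.\]
Then $L\ge M^6\tau^2$ and $K\ge M^5L^2$.
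The positive constants $c$ and $C$, and those in $O(\cdot)$, may depend on $h$ and $D$.

\smallskip\noindent\emph{Tests.}
Let $W=\F_K^{h+1}$, so $|W|=Kq$.
Choose a set $X$ of $q-1$ directions in $W$, exactly one of which is parallel to a fixed hyperplane.
Let $U$ be the $\F_2$-vector space with $q$ elements, with characters $\chi_u(v)=(-1)^{u\cdot v}$.
Identify $X$ with $U\setminus\{0\}$, and identify the $q$ lines of each direction $x\in X$ with $U$.
Write $[w]_x$ for the line through $w$ of direction $x$.

An \emph{array} is a function $g\colon X\times U\to\R$, with rows $g(x,\cdot)$ and norm given by $\|g\|^2=\frac1q\sum g(x,v)^2$.
A \emph{transversal} is an array with exactly one nonzero entry, equal to $\pm1$, in each row.
It selects one line in each direction.
Choose independent uniform signs $\gamma_{w,x}$.
For each of the $Kq^2$ pairs $(w,u)\in W\times U$, the \emph{test} $a=(w,u)$ is the transversal with $a(x,[w]_x)=\gamma_{w,x}\chi_u(x)$.
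Put $Z_a(g)=\sum_{x,v}a(x,v)g(x,v)$.
Two points share at most one line, and $\sum_{x\ne0}\chi_u(x)=-1$ for $u\neq0$.
Therefore, with $\E_a$ denoting the average over all tests,
\begin{equation}\label{eq:tests}
Z_a(a)=q-1,\qquad|Z_a(a')|\le1\text{ for }a'\neq a,\qquad\E_aZ_a(g)^2=\|g\|^2.
\end{equation}

\smallskip\noindent\emph{Labels.}
Partition the characters of $T_0=\F_2^D$ into $2m$ pairs $\{\eta_\beta,\eta_\beta'\}$ so that the products $\eta_\beta\eta_\beta'$ generate the character group.
(Start with the perfect matching of the $D$-cube in the first direction.
For each other direction, switch the matching along one square.
Since $D\ge5$, the squares can be chosen disjoint, with an original edge left over.)
Write $\eta_\beta\eta_\beta'=(-1)^{\iota_\beta}$.

Let $\Omega=\F_2\times\Omega_1$ be an $\F_2$-vector space with $M$ elements, called \emph{digits}.
The \emph{labels} are the elements $j=(j_1,\ldots,j_{2m})$ of $\Gamma=\Omega^{2m}$.
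We say that $j$ \emph{matches} $i$ at position $\beta$ if $j_\beta=i_\beta$.
Embed $T=T_0\times\Omega_1$ in $\Gamma$ by $(\zeta,\omega)\mapsto((\iota_\beta(\zeta),\omega))_\beta$.
Then $|T|=2mM$, and $T$ has $Kq^2/L$ cosets.

Extend $\eta_\beta$ from $T_0$ to a character of $\F_2^{2m}$.
Multiply it by a character $\psi_\beta$ of $\Omega_1$ in every position, with the $\psi_\beta$ distinct.
This gives a character $s_\beta$ of $\Gamma$.
Group the positions into $m$ \emph{pairs} $\{2p-1,2p\}$, let $p(\beta)$ be the pair containing $\beta$, and put $\bar s_p=s_{2p-1}s_{2p}$.
The character $\bar s_p$ is nontrivial in every position.
So if we fix the two digits of the pair $p$ and impose a condition of probability $1-o(1)$ on the other digits, then each value of $\bar s_p$ has probability $\frac12-o(1)$.
We use this without comment.

\begin{lemma}\label{lem:packets}
Fix $i\in\Gamma$, and let $\phi_\beta(j)=s_\beta(j)\one[j_\beta=i_\beta]$.
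On each coset of $T$, the functions $\phi_\beta$ are pairwise orthogonal and each has $2m$ nonzero values.
On $i+T$ we have $\sum_\beta s_\beta(i)\phi_\beta=2m\one_{\{i\}}$.
\end{lemma}

\begin{proof}
The group $T$ surjects onto each position.
So on any coset, $\phi_\beta$ is, up to sign, a translate of $\frac12(\eta_\beta+\eta_\beta')(\zeta)\one[\omega=0]$.
These functions have disjoint Fourier supports, and their sum is $2m\one_{\{0\}}$.
\end{proof}

\noindent\emph{The long parts.}
Let $E_\beta(j)=\one[j_\beta=0]$, and define
\[\Theta=\sum_{p=1}^m|s_{2p-1}E_{2p-1}+s_{2p}E_{2p}|=\sum_{p=1}^m\bigl(E_{2p-1}+E_{2p}-E_{2p-1}E_{2p}(1-\bar s_p)\bigr).\]
Put $t=q/M$.
Let $\mathcal D$ be the set of characters of $\Gamma$ that are nontrivial in both positions of one pair and trivial elsewhere.
The Fourier coefficients $\avg_jqM\Theta(j)\chi(j)$ are integers.
They are all at least $-t$, they equal $-t$ on $\mathcal D$, and the constant one is $2mq-mt$.
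For each nontrivial $\chi$, take as many coordinates as its coefficient plus $t$, and let $z_j$ be the sign vector equal to $\chi(j)$ on these coordinates.
No coordinates belong to $\mathcal D$.
With $\theta=2mq-mt+t$ we have
\begin{equation}\label{eq:gram}
\langle z_i,z_j\rangle=qM\Theta(i+j)-\theta+t|\Gamma|\one[i=j].
\end{equation}

\smallskip\noindent\emph{The short parts.}
For each of the $M$ characters $\pi$ of $\Omega$ and each $v\in U$, choose an independent uniform sign $\epsilon_\pi(v)$.
Define $R_\pi f=\sum_v\epsilon_\pi(v)f(v)\chi_v$.
This is an isometry from $\ell^2(U)$ onto the functions on $U$ with the mean square norm.

Give each test $a$ an independent uniform coset $C(a)$ of $T$ and an independent uniform $\xi(a)\in\{\pm1\}^m$.
We call this the \emph{independent assignment}; in it each coset receives $L$ tests on average.
The actual assignment is obtained by conditioning on the event that tests with the same point $w$ receive distinct cosets.
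For every label $j$ and test $a$, define a sign vector with coordinates $(\beta,\pi,x,\cdot)$ by
\[y_{j,a}(\beta,\pi,x,\cdot)=\xi_{p(\beta)}(a)\,s_\beta(j)\,\pi(j_\beta)\,R_\pi\bigl(a(x,\cdot)\bigr).\]
To an arbitrary sign vector $y$ with these coordinates we attach the arrays $f_{\beta,d}$, for $d\in\Omega$, given by
\[f_{\beta,d}(x,\cdot)=\avg_\pi\pi(d)R_\pi^{-1}y(\beta,\pi,x,\cdot).\]
Their entries lie in $\frac1{qM}\Z$, and $\sum_{d,v}f_{\beta,d}(x,v)^2=1$ for all $\beta$ and $x$.
Moreover,
\begin{equation}\label{eq:V}
\langle y,y_{j,a}\rangle=qM\,V_j(a,\xi(a)),\qquad\text{where}\qquad V_j(a,\xi)=\sum_\beta\xi_{p(\beta)}s_\beta(j)Z_a(f_{\beta,j_\beta}).
\end{equation}

\smallskip\noindent\emph{The simplex.}
Let $n$ be the total number of coordinates, and let $r=(n+\theta)/2$, an integer.
Two points are within distance $r$ exactly when their inner product is at least $-\theta$.
Define
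\[\sigma=\{(z_j,\pm y_{j,a})~|~a\text{ a test},\ j\in C(a)\}.\]
Then $r<n\le 2r$, and
\begin{equation}\label{eq:sizes}
|\sigma|=4mMKq^2\le q^{2+2/h},\qquad r\ge t|\Gamma|/2=mKq^3/L\ge q^3.
\end{equation}

\begin{lemma}\label{lem:simplex}
The points $(z_i,\pm y_{i,a})$ and $(z_j,\pm y_{j,a'})$ are within distance $r$ if $a\neq a'$ or $i+j\in T$.
In particular, $\sigma$ is a simplex.
\end{lemma}

\begin{proof}
If $i=j$, this follows from~\eqref{eq:gram}, since $t|\Gamma|$ exceeds the length of the short part.
If $a\neq a'$, then $|\langle y_{i,a},y_{j,a'}\rangle|\le qM\Theta(i+j)$ by~\eqref{eq:tests} and~\eqref{eq:V}, and we use~\eqref{eq:gram} again.
If $a=a'$ and $0\neq i+j\in T$, then $\langle y_{i,a},y_{j,a}\rangle=0$ by Lemma~\ref{lem:packets}.
\end{proof}

\subsection*{Properties of the random choices}

We need one lemma for each of the three random choices.
The first two use dyadic decompositions like those in proofs of the restricted isometry property~\cite{RV}.

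\begin{lemma}\label{lem:twist}
With probability $1-o(1)$, the signs $\epsilon$ have the following property.
Let $y=(y_\pi)_\pi$ be any family of sign vectors on $U$, let $f=\avg_\pi R_\pi^{-1}y_\pi$, and let $\nu=1-\|f\|_2^2$.
Then for some $e=\pm\one_{\{v\}}$, the families $y$ and $(R_\pi e)_\pi$ differ in a fraction at most $C\nu$ of their coordinates.
\end{lemma}

\begin{proof}
Write $Rf=(R_\pi f)_\pi$, and let $N(f)$ be the mean absolute value of its $Mq$ coordinates.
Then $\E N(f)=\E|S|$, where $S=\sum_v\pm f(v)$.
We first show that, with probability $1-o(1)$,
\begin{equation}\label{eq:N}
|N(f)-\E N(f)|=o(1)\|f\|_2\qquad\text{uniformly in }f.
\end{equation}
Assume $\|f\|_2=1$.
Delete the entries below $1/q$ in absolute value, and round the others toward zero to signed powers of $1+1/\log q$.
This changes both $N(f)$ and $\E N(f)$ by $o(1)$.
Let level $k\ge1$ consist of the entries with absolute value in $(2^{-k},2^{1-k}]$.
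Let $N_k$ be the expectation of $N(f)$ given the signs $\epsilon_\pi(v)$ with $v$ in the first $k$ levels.

The random variable $N_k-N_{k-1}$ is determined by the at most $4^k$ entries in these levels and by the multiset of absolute values of the other entries.
There are $\exp(O(4^k\log q+\log^3q))$ choices for these data.
As a function of the signs in level $k$, the variable $N_k$ is convex and $2^{1-k}M^{-1/2}$-Lipschitz.
By Talagrand's inequality and a union bound, $|N_k-N_{k-1}|=O(M^{-1/2}\log^{3/2}q)$ for all $f$ and $k$.
Summing over the $O(\log q)$ levels proves~\eqref{eq:N}.

Now let $y$ and $f$ be as in the statement.
We may assume that $\nu$ is below a small constant.
The vector $Rf$ is the orthogonal projection of $y$ onto the image of $R$, and $y-Rf$ has mean square $\nu$.
So $\E|S|\ge1-\sqrt\nu-o(1)$, and $\E(|S|-1)^2$ is small.
All moments of $S$ are bounded, so the variance $2(\|f\|_2^4-\|f\|_4^4)$ of $S^2$ is small too.
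Hence $f$ is close to some $e=\pm\one_{\{v\}}$, and the fraction $\delta$ of coordinates in which $y$ and $Re$ differ is at most $1/16$.
We have $4\delta=\|f-e\|_2^2+\nu$.
By~\eqref{eq:N} and Khintchine's inequality,
\[\tfrac12\|f-e\|_2\le N(f-e)\le2\delta+\sqrt\nu.\]
Therefore $4\delta\le32\delta^2+9\nu$, which gives $\delta\le5\nu$.
\end{proof}

\begin{lemma}\label{lem:tails}
With probability $1-o(1)$, the signs $\gamma$ have the following property.
Every array $g$ with entries in $\frac1{qM}\Z$ and with rows of $\ell^2$-norm at most $2$ satisfies
\[\E_a\bigl[Z_a(g)^2\,\one[|Z_a(g)|>\tau]\bigr]\le M^{-3}\|g\|^2.\]
\end{lemma}

\begin{proof}
Put $S(w)=\sum_xg(x,[w]_x)^2$ and $\mu_x=\sum_vg(x,v)^2\le4$.
For $\phi\ge0$ we have $\sum_w\phi(w)S(w)\le\sum_x\mu_x\phi^*(x)$.
So~\eqref{eq:kakeya} and duality give $\sum_wS(w)^{1+1/h}\le CK\sum_x\mu_x^{1+1/h}\le C|W|\|g\|^2$.
By Khintchine's inequality,
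\begin{equation}\label{eq:moment}
\E_\gamma\E_a|Z_a(g)|^{2+2/h}\le C\|g\|^2.
\end{equation}

For an array $g'$, let $\Psi(g')$ be the maximum of $(\E_aZ_a(g')^2\one[a\in\mathcal B])^{1/2}$ over all sets $\mathcal B$ of tests of density at most $\|g\|^2/\tau^2$.
This is a seminorm in $g'$.
By Chebyshev's inequality, it is enough to show that $\Psi(g)^2\le M^{-3}\|g\|^2$.

Split $g$ into $O(\log q)$ pieces $g'$ according to the dyadic size of its entries.
H\"older's inequality and~\eqref{eq:moment}, applied to $g'$, give $\E_\gamma\Psi(g')\le C\tau^{-1/(h+1)}\|g\|=CM^{-2}\|g\|$.
As a function of $\gamma$, the quantity $\Psi(g')$ is convex and $\|g'\|_\infty/\sqrt{Kq}$-Lipschitz.
A piece with $k$ nonzero entries satisfies $k\|g'\|_\infty^2\le4q\|g\|^2$, and there are $q^{O(k)}$ choices for such a piece together with the number $\|g\|$.
By Talagrand's inequality and a union bound, all pieces satisfy
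\[\Psi(g')\le C\bigl(M^{-2}+\sqrt{(\log q)/K}\bigr)\|g\|.\]
Summing over the pieces completes the proof.
\end{proof}

Fix $\epsilon$ and $\gamma$ with these properties.
A \emph{statistic} is a family $(X_j)_{j\in\Gamma}$ in which $X_j$ is a nondecreasing function of the set $\{(a,\xi(a))~|~j\in C(a)\}$.
From now on, $\E$ and $\PP$ without subscripts refer to the independent assignment.

\begin{lemma}\label{lem:sample}
Given at most $e^N$ statistics, with probability at least $1-e^{-q}$ the actual assignment satisfies, for all of them,
\[\avg_jX_j\ge-\avg_j\log\E e^{-X_j}-\frac{L(N+3Lq)}{Kq^2}.\]
Also, with probability $1-o(1)$, it has the following two properties.
\begin{enumerate}
\item[(i)] Every coset receives a test.
\item[(ii)] For each $w\in W$ and $i\in\Gamma$, there are only $o(q)$ tests $a=(w,u)$ such that $C(a)$ contains a label matching $i$ in two or more positions.
\end{enumerate}
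\end{lemma}

\begin{proof}
Split $\Gamma$ into $|T|$ systems of coset representatives.
On each system, negative association gives $\E e^{-\sum X_j}\le\prod\E e^{-X_j}$.
By Markov's inequality, $\sum X_j<-\sum\log\E e^{-X_j}-N-3Lq$ has probability at most $e^{-N-3Lq}$.
The event on which we condition has probability at least $(1-\frac{L}{2K})^{Kq}\ge e^{-Lq}$, so a union bound gives the first claim.

In the actual assignment, the tests at each point receive a uniformly random list of $q$ distinct cosets, independently for different points.
So a given coset is missed with probability at most $e^{-L}$, which gives~(i).
The cosets in~(ii) form a fraction $O(|T|/M^2)=O(1/M)$ of all cosets, so~(ii) follows from Hoeffding's inequality for sampling without replacement.
\end{proof}

Below we apply the first claim to $q^{O(1)}$ families of statistics, all determined by $\epsilon$ and $\gamma$.
We fix an assignment for which all these applications, as well as~(i) and~(ii), are valid.

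\subsection*{The simplex is a facet}

\begin{lemma}\label{lem:maximal}
For large $M$, every point $(z,y)$ within distance $r$ of all vertices of $\sigma$ belongs to $\sigma$.
\end{lemma}

\begin{proof}
Let $F_j$ be the maximum of $|V_j(a,\xi(a))|$ over the tests with $j\in C(a)$, or zero if there are none.
By~\eqref{eq:V} and property~(i), the hypothesis says that
\begin{equation}\label{eq:feasible}
qMF_j\le\langle z,z_j\rangle+\theta\qquad\text{for all }j.
\end{equation}

We first attach some data to $y$, which depend only on $y$, $\epsilon$, and $\gamma$.
Let $i_\beta$ be a digit $d$ maximizing $\|f_{\beta,d}\|$.
All matches below are with the label $i=(i_\beta)$.
Apply Lemma~\ref{lem:twist} to each family $(\pi(i_\beta)y(\beta,\pi,x,\cdot))_\pi$.
This gives the rows of a transversal $Y_\beta$, together with fractions of disagreement
\begin{equation}\label{eq:delta}
\delta_{\beta,x}\le C\sum_{d\neq i_\beta}\sum_vf_{\beta,d}(x,v)^2.
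\end{equation}
Put $\delta=\max_\beta\frac1q\sum_x\delta_{\beta,x}$ and $e_{\beta,d}=f_{\beta,d}-\one[d=i_\beta]Y_\beta$.
Then
\begin{equation}\label{eq:error}
\sum_d\|e_{\beta,d}\|^2\le4\delta\qquad\text{and}\qquad|e_{\beta,d}(x,v)|\le2\delta_{\beta,x}.
\end{equation}
Let $s_p^*\in\{\pm1\}$ be the value that $Z_a(Y_{2p-1})Z_a(Y_{2p})$ takes more often.
Finally, put $g_{p,j}=f_{2p-1,j_{2p-1}}+\bar s_p(j)f_{2p,j_{2p}}$.
For each test, at least half of the vectors $\xi$ give $|V_j(a,\xi)|\ge|Z_a(g_{p,j})|$.
Hence
\begin{equation}\label{eq:seen}
\PP(F_j\ge\alpha)\ge1-\exp\bigl(-\tfrac L2\,\PP_a(|Z_a(g_{p,j})|\ge\alpha)\bigr).
\end{equation}

\medskip\noindent\emph{Step 1: We have $\delta=o(1)$, and the lines of each $Y_\beta$ cover a fraction $1-o(1)$ of $W$ exactly once.}

Let $\ell(g)$ be the largest $\alpha\le2$ with $\PP_a(|Z_a(g)|\ge\alpha)\ge M^{-5}\tau^{-2}$.
Lemma~\ref{lem:tails} and~\eqref{eq:tests} give
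\[(1-M^{-3})\|g\|^2\le\E_a\bigl[Z_a(g)^2\one[|Z_a(g)|\le\tau]\bigr],\]
and so $\ell(g_{p,j})\ge\|g_{p,j}\|-M^{-2}$.
By~\eqref{eq:seen}, the inequality $F_j\ge\max_p\ell(g_{p,j})$ fails with probability at most $me^{-M/2}$.
Apply Lemma~\ref{lem:sample} to minus the indicator of failure, for all $e^{O(Mq^2)}$ vectors $y$.
We find that the inequality fails for a fraction $o(M^{-2})$ of the labels.
Since $\sum_jz_j=0$, averaging~\eqref{eq:feasible} gives
\begin{equation}\label{eq:coarse}
\avg_j\max_p\ell(g_{p,j})\le\frac{2m+o(1)}M.
\end{equation}

In position $\beta$, call a digit \emph{heavy} if it is among the $\lceil M^{2/3}\rceil$ digits with the largest $\|f_{\beta,d}\|$.
Let $S_\beta$ be the sum of these norms.
Restrict the average in~\eqref{eq:coarse} to the labels with exactly one heavy digit, and use $\|f+f'\|+\|f-f'\|\ge2\|f\|$.
This gives $\sum_\beta S_\beta\le2m+o(1)$.
In particular, the other digits have norms $O(M^{-2/3})$, whose squares sum to $o(1)$.
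So $S_\beta\|f_{\beta,i_\beta}\|\ge1-o(1)$.
It follows that $\|f_{\beta,i_\beta}\|=1-o(1)$ for every $\beta$, and $\delta=o(1)$ by~\eqref{eq:delta}.

Suppose $j$ matches only at $\beta$.
Then $g=g_{p(\beta),j}$ is within $o(1)$ of $\pm Y_\beta$, and $\ell(g)\ge1-o(1)$.
If the lines of $Y_\beta$ missed a fixed positive fraction of $W$, then $|Z_a(g)|\le\frac12$ on a positive fraction of the tests.
The displayed second moment bound would then give $\ell(g)\ge1+c$, contradicting~\eqref{eq:coarse}.
So the lines cover a fraction $1-o(1)$ of $W$.
Their sizes add up to less than $|W|$, which completes this step.

\medskip\noindent\emph{Step 2: We have $\delta=0$.}

Let $\Theta_{j,p}^*$ be $0$, $1$, or $1+s_p^*\bar s_p(j)$, according as $j$ has zero, one, or two matches in the pair $p$.
Put $\Theta_j^*=\sum_p\Theta_{j,p}^*$ and
\[\lambda_j=1-\avg_{\chi\in\mathcal D}\chi(i+j).\]
The part of $\mathcal D$ belonging to a pair has average $1$ if both positions match, and at most $(M-1)^{-2}$ otherwise.
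So $\lambda_i=0$, and $\frac1{2m}\le\lambda_j\le2$ for $j\neq i$.
The function $qM\Theta^*$ has integer Fourier coefficients, equal to $2mq-mt$ at the trivial character and to $-t\chi(i)$ at $\chi\in\mathcal D$.
No coordinates belong to $\mathcal D$.
Therefore the numbers
\begin{equation}\label{eq:certificate}
\Delta_j=\langle z,z_j\rangle+\theta-qM\Theta_j^*\ge qM(F_j-\Theta_j^*)\qquad\text{satisfy}\qquad\sum_j\lambda_j\Delta_j=0.
\end{equation}

Put $X_j=\lambda_j\min(F_j-\Theta_j^*,1)$ and $\Phi_j=-\log\E e^{-X_j}$.
By~\eqref{eq:certificate} we have $\sum_jX_j\le0$.
The vector $y$ is determined by $i$, the $Y_\beta$, and $O(\delta Mq^2)$ sign changes.
So for each value of $\delta$ we may apply Lemma~\ref{lem:sample} with $N=O((q+\delta Mq^2)\log q)$, obtaining
\begin{equation}\label{eq:upper}
\avg_j\Phi_j\le O(M^{-5}q^{-1}+M^{-3}\delta).
\end{equation}
We now bound $\Phi_j$ from below.
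We omit terms of size $e^{-cL}$, which are negligible in~\eqref{eq:upper}.

\smallskip\noindent\emph{Labels with no match.}
Here $\Theta_j^*=0$, so $\Phi_j\ge c\,\E\min(F_j,1)$.
Let $g=g_{p,j}$.
If $\PP_a(|Z_a(g)|\ge\|g\|/2)\ge1/L$, then~\eqref{eq:seen} gives $\Phi_j\ge c\|g\|$.
Otherwise, integrating~\eqref{eq:seen} and using Lemma~\ref{lem:tails} gives
\[\Phi_j\ge cL\,\E_a\bigl[\min(|Z_a(g)|,1)\one[|Z_a(g)|\ge\|g\|/2]\bigr]\ge cL\tau^{-2}\|g\|^2\ge cM^6\|g\|^2.\]
Choose $\beta$ attaining the maximum in the definition of $\delta$.
For one of the two values of $\bar s_{p(\beta)}(j)$ we have $\|g_{p(\beta),j}\|\ge\|f_{\beta,j_\beta}\|$.
By~\eqref{eq:delta}, the labels with no match therefore contribute to $\avg_j\Phi_j$ at least
\begin{equation}\label{eq:gain}
\frac cM\sum_{d\neq i_\beta}\min\bigl(\|f_{\beta,d}\|,M^6\|f_{\beta,d}\|^2\bigr)\ge\frac cM\min(\sqrt\delta,M^6\delta).
\end{equation}

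\smallskip\noindent\emph{Labels with a match.}
Let $v_p(a)$ be the sum of $s_\beta(j)Z_a(Y_\beta)$ over the matching positions $\beta$ of the pair $p$.
Call a set $\mathcal A$ of tests \emph{good} for $j$ if it has density at least $c$ and $|v_p(a)|=\Theta_{j,p}^*$ on $\mathcal A$ for all $p$.
Let $\mathcal H$ consist of all $(a,\xi)$ with $a\in\mathcal A$ and $\xi_pv_p(a)\ge0$ for all $p$.
On $\mathcal H$ we have
\[V_j=\Theta_j^*+\varrho,\qquad\text{where}\qquad\varrho=\sum_\beta\xi_{p(\beta)}s_\beta(j)Z_a(e_{\beta,j_\beta}),\]
and $\E_{\mathcal H}\varrho^2=O(\delta)$ by~\eqref{eq:tests} and~\eqref{eq:error}.
With probability $1-e^{-cL}$, some element of $\mathcal H$ is assigned to the coset of $j$.
Every $a\in\mathcal A$ admits the same number of vectors $\xi$, so a random one of the assigned elements is uniform on $\mathcal H$.
For this element, $\min(F_j-\Theta_j^*,1)$ is at least the truncation of $\varrho$ to $[-2m,1]$, which differs from $\varrho$ by at most $\varrho^2$.
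Expanding the exponential gives
\begin{equation}\label{eq:loss}
\Phi_j\ge\lambda_j\E_{\mathcal H}\varrho-O(\delta)\ge-O(\sqrt\delta).
\end{equation}

Suppose in addition that $\mathcal A$ consists of all tests at the points of a set $W'$.
Suppose also that, whenever $\Theta_{j,p}^*>0$, the matching transversals of the pair $p$ cover each $w\in W'$ exactly once, and in a common direction $x_p(w)$.
Then
\begin{equation}\label{eq:smallloss}
\Phi_j\ge-O(\delta).
\end{equation}
Indeed, if $\Theta_{j,p}^*=0$ then $\xi_p$ is uniform, and the pair $p$ contributes nothing to $\E_{\mathcal H}\varrho$.
Otherwise $\xi_p=\pm\chi_u(x_p(w))$, with a sign depending only on $w$.
Averaging $\xi_pZ_a(e_{\beta,j_\beta})$ over $u$ then leaves a single entry of row $x_p(w)$, of size at most $2\delta_{\beta,x_p(w)}$.
Each direction equals $x_p(w)$ for at most $K$ points $w$, so $\E_{\mathcal H}\varrho=O(\delta)$.

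By Step~1, the bound~\eqref{eq:smallloss} applies to every label with exactly one match.
These labels form a fraction $O(1/M)$, so their total loss $O(\delta/M)$ is at most the gain~\eqref{eq:gain}.

\smallskip\noindent\emph{The transversals of a pair nearly agree.}
Let $W_p$ be the set of points that $Y_{2p-1}$ and $Y_{2p}$ each cover exactly once, in the same direction, and with product of signs $s_p^*$.
We claim that $|W_p|\ge(1-\frac1{2m})|W|$ for all $p$.

If this fails for $p$, then by Step~1 we have $Z_a(Y_{2p-1})Z_a(Y_{2p})=-s_p^*$ on a positive fraction of the tests; note that two different directions give this value for half of all $u$.
Consider the labels that match exactly in the pair $p$ and have $\Theta_j^*=0$.
They form a fraction $(\frac12-o(1))M^{-2}$.
For them, $|v_p(a)|=2$ on the tests just described, so $\Phi_j\ge c$.
Any other label with exactly two matches has $\Theta_j^*=0$, or has a good set by Step~1 and the choice of the signs $s^*$.
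In either case $\Phi_j\ge-o(1)$, using~\eqref{eq:loss}.
The labels with more matches form a fraction $O(M^{-3})$ and have $\Phi_j\ge-O(1)$.
Altogether $\avg_j\Phi_j\ge cM^{-2}$, contradicting~\eqref{eq:upper}.
This proves the claim.

\smallskip\noindent\emph{End of Step 2.}
The set $W'=\bigcap_pW_p$ now gives a good set for every label, and~\eqref{eq:smallloss} always applies.
So the labels with no match contribute at most $O(\delta/M+M^{-5}q^{-1})$ to $\avg_j\Phi_j$.
Comparing with~\eqref{eq:gain}, and using $\delta=o(1)$, we get $\delta=O(M^{-4}q^{-1})$.
Their contribution is therefore $O(M^{-5}q^{-1})$.

Suppose that $\delta_{\beta,x}>0$ for some $\beta$ and $x$.
By~\eqref{eq:delta} and~\eqref{eq:error},
\[\sum_{d\neq i_\beta}\sum_v|f_{\beta,d}(x,v)|\ge c.\]
If $j$ has no match, then $|V_j|\le4mq\delta\le1$.
A Fourier coefficient is bounded by the mean absolute value, so
\[\Phi_j\ge c\,\E_a|Z_a(g_{p(\beta),j})|\ge\frac cq\sum_v|g_{p(\beta),j}(x,v)|.\]
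Choosing the better value of $\bar s_{p(\beta)}(j)$ as before, these labels contribute at least $c/(qM)$.
This is a contradiction, so $\delta=0$.

\medskip\noindent\emph{Step 3: We have $\Delta_j=0$ for all $j\neq i$.}

Now $\varrho=0$, so $F_j\ge\Theta_j^*$ whenever an element of $\mathcal H$ is assigned to the coset of $j$.
By Lemma~\ref{lem:sample} with $N=O(q\log q)$, this happens for all but a fraction $O(M^{-5}q^{-1})$ of the labels.
So the negative parts of the $\Delta_j$ sum to $o(|\Gamma|)$, and~\eqref{eq:certificate} gives $\sum_{j\neq i}|\Delta_j|=o(|\Gamma|)$.
The numbers $\chi(i)\avg_j\Delta_j\chi(j)$ are integers, and all of them are within $o(1)$ of $\Delta_i/|\Gamma|$.
They are therefore equal, which means that $\Delta$ is supported at $i$.
In particular, $F_j\le\Theta_j^*\le2m$ for all $j\neq i$.

\medskip\noindent\emph{Step 4: The point $(z,y)$ is a vertex of $\sigma$.}

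For a test $a$ and $j\in C(a)$ we have $V_j(a,\xi(a))=\sum_\beta\xi_{p(\beta)}(a)Z_a(Y_\beta)\phi_\beta(j)$.
This function of $j$ has $O(1)$ nonzero values.
Lemma~\ref{lem:packets} and Step~3 give three conclusions.
\begin{itemize}
\item If no label in $C(a)$ has two or more matches, then $|Z_a(Y_\beta)|\le1$ for all $\beta$.
\item If $i\notin C(a)$, then $Z_a(Y_\beta)=O(1)$ for all $\beta$.
\item If $i\in C(a)$, then the $2m$ numbers $\xi_{p(\beta)}(a)s_\beta(i)Z_a(Y_\beta)$ are within $O(1)$ of each other.
\end{itemize}

Fix $\beta$.
One line of $Y_\beta$ lies in a translate of the fixed hyperplane, and each of the other $q-2$ lines meets that translate.
The translate has $q<K+q-2$ points, so some point $w$ is covered $k\ge2$ times.
At most one test $a$ at $w$ has $i\in C(a)$.
Let $Z=Z_a(Y_\beta)$ for this test, and let $Z=0$ if there is none.
By Parseval's identity and Lemma~\ref{lem:sample}(ii),
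\[qk=\sum_uZ_{(w,u)}(Y_\beta)^2\le q+o(q)+Z^2.\]
Since $|Z|\le k$, we get $k(q-k)\le q+o(q)$, which forces $k=q-1$.
Then $Z^2>(q-2)^2$, so $|Z|=q-1$ and $Y_\beta=\pm a$.

Thus each $Y_\beta$ is, up to sign, a test with $i\in C(a)$.
By the third conclusion and~\eqref{eq:tests}, it is the same test for all $\beta$, and $y=\pm y_{i,a}$.
Hence $s_p^*=\bar s_p(i)$ and $\Theta_j^*=\Theta(i+j)$.
By Step~3 and~\eqref{eq:gram}, we have $\langle z,z_j\rangle=\langle z_i,z_j\rangle$ for all $j\neq i$.
Since $\sum_jz_j=0$, the same holds for $j=i$, and so $z=z_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:facet}]
By Lemmas~\ref{lem:simplex} and~\ref{lem:maximal}, $\sigma$ is a facet, and~\eqref{eq:sizes} bounds its size.
The group $G=T\times\{\pm1\}$ acts on $Q_n$ by changing signs of coordinates: $T$ translates the labels, and $-1$ negates the short part.
The orbits in $\sigma$ are $O_a=\{(z_j,\pm y_{j,a})~|~j\in C(a)\}$.
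Fix a label $j_0\notin T$, and define $O_a'$ in the same way using the coset $C(a)+j_0$.
These orbits are all distinct.
By Lemma~\ref{lem:simplex}, choosing one of $O_a,O_a'$ for each $a$ gives a simplex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and Corollary~\ref{cor:maximal}]
Take $h$ large.
Theorem~\ref{thm:facet}, Lemma~\ref{lem:facet}, and~\eqref{eq:monotone} give Theorem~\ref{thm:main}(b).
No point of $Q_n$ is within distance $r-1$ of all of $\sigma$, since its $n>|\sigma|$ neighbors would then lie in $\sigma$.
So $\sigma$ has diameter exactly $r$, and it remains maximal when we append constant coordinates.
\end{proof}

\subsection*{Scales proportional to the dimension}

Call a linear subspace of $\F_2^n$ \emph{light} if all its vectors have weight at most $r$, where $r<n$.
Let $A$ be a maximal light subspace.
It is a facet, because if $y$ is within distance $r$ of all of $A$, then $A\cup(A+y)$ is a light subspace.
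Applying Lemma~\ref{lem:facet} to $G=A$, with two cosets as the orbits, gives
\begin{equation}\label{eq:light}
\kappa(n,r)<|A|.
\end{equation}
So it is enough to find a light subspace all of whose light extensions are small.
We recall the statement to be proved.

\begin{theorem-rate}
If $r/n\to\rho\in(0,1)$, then $\frac1n\log_2\kappa(n,r)$ tends to $1-H(\rho)$ if $\rho>\frac12$, and to $0$ otherwise.
\end{theorem-rate}

\begin{proof}
The lower bound is that of~\cite{BG}.
For $r\ge n/2$, at most $2^{nH(r/n)}$ points are farther than $r$ from a given point, so any set of fewer than $2^{n(1-H(r/n))}$ vertices lies in a star.

For the upper bound, fix $\rho'$ with $\max(\rho,\frac12)<\rho'<1$, and then a small $\varepsilon>0$.
For a linear code $B\subseteq\F_2^b$, let $F(y)=\max_{x\in B}|y+x|$, and let $\bar F$ be the mean of $F$.
For large $b$ there is a code with
\[\dim B\le(1-H(\rho'))b+1,\qquad F(0)\le(\rho'+\varepsilon)b,\qquad\bar F\ge(\rho'-\varepsilon)b.\]
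Indeed, take the span of $\lceil(1-H(\rho'))b\rceil$ random vectors.
The expected number of words heavier than $(\rho'+\varepsilon)b$ tends to zero.
For fixed $y$, the translates of $y$ by the nontrivial combinations are uniform and pairwise independent, so $F(y)\ge(\rho'-\varepsilon/2)b$ with probability $1-o(1)$ by Chebyshev's inequality.

Fix such a code.
Let $\nu$ be the probability distribution on $\F_2^b$ with density $1-\varepsilon b^{-2}(F-\bar F)$ relative to the uniform one, and let $\mu$ be the mean of $F$ under $\nu$.
Every convolution power of $\nu$ has density within $\varepsilon/b$ of $1$.
So $\mu\ge(\rho'-2\varepsilon)b$, and both $F(0)$ and the means of $F$ under these powers are at most $\mu+3\varepsilon b$.
If $y\notin B$, then $F(y+\cdot)$ and $F$ differ at the all-ones vector.
Hence
\begin{equation}\label{eq:tilt}
\E_{v\sim\nu}F(y+v)-\mu=\frac{\varepsilon}{2b^2}\avg_v\bigl(F(y+v)-F(v)\bigr)^2\ge\eta,\qquad\text{where }\eta=\frac{\varepsilon}{b^22^{b+1}}.
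\end{equation}
Fix $P$ so large that independent samples $v_1,\ldots,v_P$ of $\nu$ satisfy
\[\E\max_y\Bigl|\avg_tF(y+v_t)-\E_{v\sim\nu}F(y+v)\Bigr|\le\varepsilon\eta/2.\]

Let $N=\lfloor r/(\mu+15\varepsilon b+\frac32\varepsilon\eta)\rfloor$, and let $g$ be a multiple of $4^P$ nearest to $20\varepsilon bN$.
Then
\[r=\mu N+\tfrac34g+\tfrac32\varepsilon\eta N+O(1).\]
The number $n'=bN+g$ satisfies $r<n'\le n$ for small $\varepsilon$ and large $n$.
Choose $w_1,\ldots,w_P\in\F_2^g$ whose coordinates are distributed exactly like $P$ independent bits of mean $\frac34$.
Each $w_t$ has weight $\frac34g$, and every other element of their span has weight at most $\frac9{16}g$.
Choose independent samples $v_{t,j}$ of $\nu$ for $t\le P$ and $j\le N$.
Let $A_0\subseteq\F_2^{n'}$ be spanned by $B^N\times\{0\}$ and the $P$ vectors $(v_{t,1},\ldots,v_{t,N},w_t)$.

By the law of large numbers, the following estimates hold with probability $1-o(1)$.
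A vector of $A_0$ involving exactly one of the $P$ generators has weight at most $\mu N+\frac34g+o(N)\le r$.
Any other vector has weight at most $(\mu+3\varepsilon b)N+\frac9{16}g+o(N)\le r$.
So $A_0$ is light.
Moreover, for all $y_1,\ldots,y_N\in\F_2^b$, the choice of $P$ and~\eqref{eq:tilt} give
\[\avg_t\sum_jF(y_j+v_{t,j})\ge\mu N+\eta\,|\{j~|~y_j\notin B\}|-\varepsilon\eta N.\]

Let $A$ be a maximal light subspace containing $A_0$.
If $(y_1,\ldots,y_N,0)\in A$, then the left side above is at most $r-\frac34g$, so at most $3\varepsilon N$ of the $y_j$ lie outside $B$.
A $k$-dimensional subspace of $(\F_2^b/B)^N$ contains a vector with at least $k$ nonzero coordinates, and hence with at least $k/b$ nonzero blocks.
Therefore
\[\dim A\le N\dim B+3\varepsilon bN+g\le\bigl(1-H(\rho')+\tfrac1b+23\varepsilon+o(1)\bigr)n.\]
Apply~\eqref{eq:light} and~\eqref{eq:monotone}.
Then let $b\to\infty$, $\varepsilon\to0$, and $\rho'\to\max(\rho,\frac12)$.
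\end{proof}

\section{Conclusion and open questions}\label{sec:conclusion}

By~\eqref{eq:monotone}, the number $\kappa(n,r)$ stabilizes to a value $\kappa(r)$ as $n$ grows.
Theorem~\ref{thm:main} says that
\[\liminf_{r\to\infty}\frac{\log\kappa(r)}{\log r}=\frac23.\]
Our construction works only at special scales, and we do not know that $\kappa(r)$ is monotone.

\begin{question}
Is $\kappa(r)=r^{2/3+o(1)}$ along all scales? Is $\kappa(r)=O(r^{2/3})$?
\end{question}

Theorem~\ref{thm:rate} locates the change from subexponential to exponential growth at $r=n/2$, but it does not describe the window around this scale.
Rounding the center of the cube, as in~\eqref{eq:round}, shows that $\kappa(n,n/2+s)$ is at least of order $s^2$.

\begin{question}
Is $\kappa(n,n/2+s)=s^{2+o(1)}$ for $n^{1/3}\le s\le n^{1/2}$?
\end{question}

Finally, Lemma~\ref{lem:facet} works modulo $2$, and it bounds the dimension of a homology class without exhibiting the class.

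\begin{question}
Do Theorems~\ref{thm:main}(b) and~\ref{thm:rate} hold with rational coefficients?
\end{question}

\end{document}
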